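\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Prob}{\mathbb P}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem*{remark}{Remark}

\title{Recovering a domain from a marginal\\ of its Brownian exit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A domain in $\R^{n+m}$ determines the law of the first $n$ coordinates of
Brownian motion at its exit time. Gross asked whether, for $n\geq2$, every law
which has a Skorokhod embedding arises in this way. We show that such a law
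arises if and only if its potential is bounded near the starting point and
continuous at every point outside a polar set. This condition can fail. When it
holds, one extra dimension suffices, and the domain can be recovered from the
price of a perpetual option.
\end{abstract}

\section{Introduction}

Given a Brownian motion $X$ and a probability measure $\mu$, the Skorokhod
embedding problem asks for an integrable stopping time $\tau$ such that $X_\tau$
has law $\mu$. On the line a solution exists whenever $\mu$ is centered and has
finite variance. In higher dimensions the possible laws are described by an
inequality between potentials; see Rost~\cite{Rost}. Of particular interest are
solutions in which the stopping rule is a first hitting time. The classical
example is due to Root~\cite{Root}, who stops when $(t,X_t)$ enters a barrier.

Gross~\cite{Gross} found a time-homogeneous counterpart of Root's solution, in
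which the clock is replaced by a second Brownian motion $Y$. He showed that every
centered, nondegenerate law on $\R$ with finite variance is the law of $X$ at the
exit time of $(X,Y)$ from a planar domain. Boudabra and Markowsky~\cite{BM}
relaxed the moment assumption and proved a uniqueness theorem, and extremal
problems for such domains are studied in \cite{MP,BBH,Bou}. This work rests on
conformal mapping and on the quantile function of $\mu$, neither of which is
available when $\mu$ lives on $\R^n$ with $n\geq2$. Gross therefore ended his
paper with the following question \cite[Section~4]{Gross}. If a law on $\R^n$ has
a Skorokhod embedding, is there a domain in $\R^{n+m}$, for some $m$, such that
the first $n$ coordinates of Brownian motion have this law at the exit time? We
are not aware of an earlier answer for any $n\geq2$.

In this article we determine exactly which laws can be obtained. The answer to
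the question as posed is negative for every $n\geq2$, even for laws with compact
support away from the origin. A domain exists if and only if the Newtonian (for
$n=2$, logarithmic) potential of $\mu$ is bounded near the origin and its points
of discontinuity form a polar set. This holds, for instance, for every embeddable
law with a locally bounded density. Moreover, if any $m$ works, then so does
$m=1$, with a domain of the form $\{(x,y):|y|<a(x)\}$. Among all solutions in
$\R^{n+1}$, this domain has the shortest vertical section over almost every
point $x$, and hence the least volume.

Our construction has a parallel in the work of Ekstr\"om and Hobson~\cite{EH}, who recover a
time-homogeneous diffusion from perpetual put prices. They observe that the price
function and the fundamental solution of the unknown model are related by convex
duality, so that the model is found by differentiating a dual function. In our
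problem the fundamental solution is the Green function of the unknown domain. The
target law defines a perpetual knock-out put, and we show that its price, as a
function of the distance to the knock-out level, is related to the Green function
by a Legendre transform on each vertical line. The profile $a$ is a derivative of
the dual function.

In \cite{EH}, data which are too rough to come from a diffusion are matched by
enlarging the class of models. There is a similar enlargement here, and it is our
second result. If domains are replaced by finely open sets, then every embeddable
law without an atom at the origin can be obtained with $m=1$. The exit time is
unique among sets whose vertical sections are symmetric intervals.

Several other ingredients have a history. The description of Root's barrier by an
obstacle problem or an optimal stopping problem is developed by Cox and
Wang~\cite{CW}, by Cox, Ob\l\'oj and Touzi~\cite{COT} and, for general Markov
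processes, by Gassiat, Oberhauser and Zou~\cite{GOZ}. Our stopping problem is an
elliptic analogue of theirs. Integrating a free boundary problem in one direction
to obtain an obstacle problem is the device of Baiocchi~\cite{Bai}. The proof of
Lemma~\ref{duality} adapts the star function argument of Baernstein~\cite{Bae},
and that of Lemma~\ref{loynes} adapts the uniqueness argument of
Loynes~\cite{Loy}.

\section{The forward problem}\label{forward}

Fix $n\geq2$ and $m\geq1$. Let $X$ and $Y$ be independent Brownian motions in
$\R^n$ and $\R^m$, and write $Z=(X,Y)$. The starting point is the origin unless
it is shown as a superscript. Let $p_t$ be the transition density of $X$, and let
$N$ and $\Gamma$ be the usual fundamental solutions of $-\frac12\Delta$ in $\R^n$
and $\R^{n+m}$. Thus $N=\int_0^\infty p_t\,dt$ if $n\geq3$, and
$N(x)=-\pi^{-1}\log|x|$ if $n=2$. In both cases
\begin{equation}\label{heat}
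N-p_t*N=\int_0^tp_s\,ds .
\end{equation}

We call a law $\mu$ on $\R^n$ \emph{embeddable} if $X_\tau$ has law $\mu$ for a
stopping time $\tau$ with $\E[\tau]<\infty$, in some filtration for which $X$ is
a Brownian motion. In that case
\begin{equation}\label{wald}
\int|x|^2\,\mu(dx)=n\,\E[\tau].
\end{equation}
A Borel set $\Omega\subset\R^{n+m}$ which contains the origin \emph{embeds}
$\mu$ if we can take $\tau$ to be $\tau_\Omega=\inf\{t>0:Z_t\notin\Omega\}$. A
domain is a connected open set.

For embeddable $\mu$, define the potential $U=N*\mu$, which is superharmonic on
$\R^n$, and set
\[
u(x)=N(x)-U(x),\qquad x\neq0 .
\]

\begin{proposition}\label{occupation}
Let $\mu$ be embeddable.
\begin{enumerate}
\item[(i)] An integrable stopping time $\tau$ gives $X_\tau$ the law $\mu$ if and
only if the measure $A\mapsto\E[\int_0^\tau1_A(X_t)\,dt]$ has density $u$.
\item[(ii)] The function $u$ is nonnegative, integrable and subharmonic on
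$\R^n\setminus\{0\}$, and it tends to zero at infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
The measure in (i) has an integrable density $v$. By Dynkin's formula, the law of
$X_\tau$ is $\delta_0+\frac12\Delta v$ in the sense of distributions. If $v=u$,
then this law is $\mu$. Conversely, if the law is $\mu$, then $v-u$ is harmonic
on $\R^n$. Let $N_1(x)$ be the average of $N$ over the unit ball centered at $x$.
The gradient of $N_1$ is bounded and vanishes at infinity, so
$N_1-N_1*\mu\to0$ at infinity by dominated convergence. The unit ball averages of
$v$ also tend to zero. Hence the harmonic function $v-u$ tends to zero, and
$v=u$ almost everywhere.

Off the origin $u$ is subharmonic, so it is the limit of its averages over small
balls and is therefore nonnegative. For $|x|>1$ it is at most its average over
the unit ball centered at $x$, which tends to zero.
\end{proof}

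A property holds \emph{quasi-everywhere} (q.e.) if it holds outside a polar set.
Besides the elementary properties of superharmonic functions, we use the
following classical facts; see Armitage and Gardiner~\cite[Chapters 4 and 5]{AG}.
\begin{enumerate}
\item[(F1)] Let $\Omega\subset\R^{n+m}$ be a domain containing the origin. Its
Green function $G$ with pole at the origin is the expected occupation density of
$Z$ before $\tau_\Omega$. It is positive on $\Omega$, and it is the smallest
nonnegative function there for which $G-\Gamma$ is harmonic. Extended by zero, it
is lower semicontinuous on $\R^{n+m}$, and there is a subharmonic function
$\bar G\geq G$ on $\R^{n+m}\setminus\{0\}$ with $\bar G=G$ q.e.
\item[(F2)] A Borel set is polar if and only if it is null for every finite
measure with compact support and locally bounded potential.
\item[(F3)] Let $w$ be subharmonic and bounded above on an open subset of $\R^d$,
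$d\geq3$. If $\limsup w\leq0$ at infinity and at quasi-every boundary point, then
$w\leq0$.
\end{enumerate}

\begin{proposition}\label{necessary}
If a domain in $\R^{n+m}$ embeds $\mu$, then $U$ is bounded in a neighborhood of
the origin, and the points at which $U$ is discontinuous form a polar set.
\end{proposition}

\begin{proof}
For $\delta>0$ put
\[
N^\delta(x)=\int_{|y|<\delta}\Gamma(x,y)\,dy
=\int_0^\infty p_t(x)\,\Prob(|Y_t|<\delta)\,dt .
\]
By \eqref{heat},
\[
N^\delta-N=\int_1^\infty p_t\,\Prob(|Y_t|<\delta)\,dt
-\int_0^1p_t\,\Prob(|Y_t|\geq\delta)\,dt-p_1*N .
\]
Since $p_t\leq t^{-n/2}$ and $n+m\geq3$, the right-hand side is bounded on
bounded sets.

Let $G$ be the Green function of the domain and set $\ell(x)=\int G(x,y)\,dy$.
By Fatou's lemma $\ell$ is lower semicontinuous, and by
Proposition~\ref{occupation} it equals $u$ almost everywhere. We claim that
\begin{equation}\label{project}
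u(x)=\int\bar G(x,y)\,dy\qquad\mbox{for every }x\neq0 .
\end{equation}
Let $\eta_\ep$ be a standard radial mollifier on $\R^{n+m}$, supported in the
ball of radius $\ep<|x|$. Its marginal $\eta'_\ep$ on $\R^n$ is also radial, and
$\int(\bar G*\eta_\ep)(x,y)\,dy=(u*\eta'_\ep)(x)<\infty$. As $\ep\downarrow0$,
subharmonicity implies that the integrand decreases to $\bar G(x,y)$ and that the
right-hand side tends to $u(x)$. This proves \eqref{project}. In particular,
$u\geq\ell$.

Near the origin $\Gamma-G$ is bounded. Hence, for small $\delta$ and
$0<|x|<\delta$, we have $u(x)\geq N^\delta(x)-c\geq N(x)-c'$ for some constants
$c$ and $c'$. Thus $U$ is bounded above near the origin. Being superharmonic, it
is also locally bounded below.

Next let $\rho$ be a measure on $\R^n$ as in (F2). The potential of the measure
$\rho(dx)\,1_{\{|y|<\delta\}}dy$ at $(x,y)$ is at most $(N^\delta*\rho)(x)$, so it
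is locally bounded. Since $\delta$ is arbitrary, $\rho(dx)\,dy$ does not charge
polar subsets of $\R^{n+m}$. It follows from (F1) and \eqref{project} that
$u=\ell$ almost everywhere with respect to $\rho$. By (F2), $u=\ell$ q.e.
Finally, $u$ is upper semicontinuous and dominates the lower semicontinuous
function $\ell$, so $u$ is continuous at each $x\neq0$ with $u(x)=\ell(x)$.
\end{proof}

From now on $m=1$ unless stated otherwise. Let $\HH=\R^n\times(0,\infty)$, let
$T$ be the first zero of $Y$, and let $\pi_y$ be the Poisson kernel of $\HH$.
Define, on $\HH$,
\[
\Phi(x,y)=\E^{x,y}[N(X_T)]=(\pi_y*N)(x),\qquad
Q(x,y)=\int_{-y}^y\Gamma(x,t)\,dt .
\]
By the reflection principle, $\Prob^{x,y}(T>s)=\Prob(|Y_s|<y)$. Averaging
\eqref{heat} over the law of $T$ therefore gives
\begin{equation}\label{Q}
Q(x,y)=N(x)-\Phi(x,y).
\end{equation}
Thus $\Phi$ is harmonic with $\Phi_y=-2\Gamma$, and $Q$ is nonnegative and
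superharmonic. (It is infinite on the polar line $x=0$.) Consider the
superharmonic function
\[
\psi(x,y)=U(x)-\Phi(x,y).
\]
For $x\neq0$ we have $\psi=Q-u$, so $\psi\leq Q$.

Let $P$ be the \emph{smallest nonnegative superharmonic majorant of $\psi$ on
$\HH$}. It exists because the lower semicontinuous regularization of the infimum
of all such majorants is superharmonic, and it still dominates the lower
semicontinuous function $\psi$. This is the only description of $P$ used in the
proofs. By Dynkin's theorem~\cite{Dyn}, for $x\neq0$,
\[
P(x,y)=\sup_\tau\E^{x,y}\bigl[(Q(Z_\tau)-u(X_\tau))^+;\ \tau<T\bigr],
\]
so $P$ is the price of a perpetual put on $u(X)$ with floating strike $Q(Z)$,
which is knocked out when $Y$ reaches zero.

We now relate this price to the Green function. For a nonnegative function $f$
on $\R^{n+1}$ and a point $x$ with $\int f(x,t)\,dt<\infty$, define
\[
C_f(x,K)=\int(f(x,t)-K)^+dt,\qquad
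f^*(x,y)=\sup_{|E|=2y}\int_Ef(x,t)\,dt
\]
for $K,y\geq0$, where $|E|$ denotes Lebesgue measure. Neither function changes
if $f(x,\cdot)$ is replaced by its symmetric decreasing rearrangement, for which
$E=[-y,y]$ is optimal. It follows that they are dual to each other:
\begin{equation}\label{legendre}
f^*(x,y)=\inf_{K\geq0}\{C_f(x,K)+2Ky\},\qquad
C_f(x,K)=\sup_{y\geq0}\{f^*(x,y)-2Ky\}.
\end{equation}

\begin{lemma}\label{duality}
If a domain in $\R^{n+1}$ with Green function $G$ embeds $\mu$, then
$G^*\leq Q-P$ almost everywhere on $\HH$.
\end{lemma}

\begin{proof}
See Appendix~A.1.
\end{proof}

The right-hand side depends on $\mu$ alone. We will solve the inverse problem by
finding a domain for which equality holds.

\section{The inverse problem: The regular case}\label{regular}

Suppose now that we are given the law $\mu$, and that it has the properties found
in Proposition~\ref{necessary}.

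\begin{hypothesis}\label{hyp}
The law $\mu$ is embeddable, and
\begin{enumerate}
\item[(i)] $U$ is bounded in a neighborhood of the origin;
\item[(ii)] the points at which $U$ is discontinuous form a polar set.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{main}
For a law $\mu$ on $\R^n$, $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $m$, there is a domain in $\R^{n+m}$ which embeds $\mu$.
\item[(b)] Hypothesis~\ref{hyp} holds.
\item[(c)] There is a lower semicontinuous function $a:\R^n\to[0,\infty]$ such
that $\{(x,y)\in\R^{n+1}:|y|<a(x)\}$ is a domain which embeds $\mu$.
\end{enumerate}
\end{theorem}

It remains to prove that (b) implies (c), so we assume Hypothesis~\ref{hyp} in
this section and the next. Since $U\leq N$, the potential $U$ is locally bounded.
Let $\bar U$ be its upper semicontinuous envelope, and define
\[
F=P+\Phi,\qquad O=\{(x,y)\in\HH:F(x,y)>\bar U(x)\}.
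\]
The set $O$ is open because $F$ is lower semicontinuous. Up to a polar set, it is
the continuation region $\{P>\psi\}$ of the option.

\begin{lemma}\label{price}
The functions $P$ and $F$ have the following properties.
\begin{enumerate}
\item[(i)] For some constant $c$ we have $0\leq P\leq\min\{Q,c(1+y)\}$ and
$U\leq F\leq U+cy^{-n}$.
\item[(ii)] $F$ is nonincreasing in $y$.
\item[(iii)] $P$ is harmonic on $O$.
\item[(iv)] If $U$ is continuous at $x$, then $P$ is continuous at $(x,y)$ for
every $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lower bounds and the bound $P\leq Q$ follow from the definition of $P$.
For $|x|\geq1$ we have $\psi\leq Q\leq2y\Gamma(x,0)$. For $|x|\leq1$ we have
\[
\psi(x,y)\leq U(x)-\Phi(x,y+1)\leq U(x)-\Phi(x,1)+2y\Gamma(0,1).
\]
Hence a harmonic function $c(1+y)$ dominates $\psi$, and so also $P$. Next,
$\psi+\pi_y*u=U-\pi_y*U$ is superharmonic and dominates $\psi$. It is nonnegative
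since $U$ is superharmonic and $\pi_y$ is a radial probability density. Therefore
$F-U=P-\psi\leq\pi_y*u\leq\pi_1(0)\,y^{-n}\int u$.

(ii) Fix $h>0$. Let $\tilde F=F$ for $y\leq h$, and let
$\tilde F(x,y)=\min\{F(x,y),F(x,y-h)\}$ for $y>h$. By (i) and \eqref{Q} we have
$\Phi\leq F\leq N$. Since $\Phi$ is the Poisson integral of $N$,
\[
\liminf_{z\to(x,0)}F(z)\geq N(x)\geq F(x,h).
\]
By the pasting lemma, $\tilde F$ is superharmonic on $\HH$. Moreover
$\tilde F\geq U$, and $\tilde F\geq\Phi$ because $\Phi$ decreases in $y$. The
minimality of $P$ gives $P\leq\tilde F-\Phi$, that is, $F(x,y)\leq F(x,y-h)$ for
$y>h$.

(iii) For a closed ball $B\subset\HH$, let $P_B$ be the function obtained by
replacing $P$ inside $B$ by its Poisson integral. It is nonnegative and
superharmonic, and $P_B\leq P$. By semicontinuity, each point of $O$ is the
center of a ball $B$ on which $P>b>\bar U-\Phi$ for some constant $b$. Then
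$P_B\geq b\geq\psi$ on $B$, so $P_B=P$.

(iv) Given $\ep>0$, choose a ball $B$ centered at $z=(x,y)$ on which the
oscillation of $\psi$ is at most $\ep$. Then $P_B+\ep\geq\psi$ on $\HH$, so
$P\leq P_B+\ep$. Since $P_B$ is continuous at $z$, we obtain
$\limsup_{z'\to z}P(z')\leq P(z)+\ep$. As $P$ is lower semicontinuous, it is
continuous at $z$.
\end{proof}

We can now define the candidate domain. With the convention $\sup\emptyset=0$,
let
\begin{equation}\label{candidate}
a(x)=\sup\{y>0:F(x,y)>\bar U(x)\},\qquad\Omega=\{(x,y):|y|<a(x)\}.
\end{equation}
Since $O$ is open, $a$ is lower semicontinuous and $\Omega$ is open. By
Lemma~\ref{price}(ii), $\Omega\cap\HH=O$. Further,
$F(0,y)\geq\Phi(0,y)\to\infty$ as $y\downarrow0$, whereas $\bar U(0)<\infty$.
Hence $a(0)>0$, and $\Omega$ contains the origin. Note also that
\begin{equation}\label{contact}
F(x,y)=U(x)\qquad\mbox{if $U$ is continuous at $x$, $y>0$ and $y\geq a(x)$.}
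\end{equation}

Extend $P$ and $Q$ to odd functions of $y\in\R$, and for $x\neq0$ set
\[
V(x,y)=Q(x,y)-P(x,y).
\]
For $y>0$ we have $V=N-F$. By Lemma~\ref{price}, $V(x,\cdot)$ is nondecreasing on
$\R$, and
\begin{equation}\label{V}
|V|\leq\min\{u,|Q|\},\qquad V(x,\pm\infty)=\pm u(x).
\end{equation}

\begin{lemma}\label{reflection}
The function $P$ is harmonic on $\Omega$, and superharmonic on
$\HH\cup\Omega=\{(x,y):y>-a(x)\}$.
\end{lemma}

\begin{proof}
Since $|P|\leq|Q|$, the function $P$ tends to zero at each point $(x,0)$ with
$x\neq0$. By Lemma~\ref{price}(iii) and Schwarz reflection, $P$ is harmonic on
$\Omega\setminus\{0\}$. It is bounded near the origin by Lemma~\ref{price}(i), so
the singularity is removable. The second assertion follows because
superharmonicity is a local property.
\end{proof}

\section{Determining the exit law for the candidate domain}\label{verify}

Let $G$ be the Green function, with pole at the origin, of the component of
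$\Omega$ which contains the origin, extended by zero. (We will see that there is
no other component.) Our aim is to show that $G=\frac12V_y$. Formally this is the
smooth fit principle, but nothing is known about the smoothness of
$\partial\Omega$. We therefore work with difference quotients on the larger
domains
\[
\Omega_h=\{(x,y):|y|<a(x)+h\},\qquad h>0 .
\]

\begin{lemma}\label{exit}
Almost surely, $\tau_{\Omega_h}\downarrow\tau_\Omega$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
See Appendix~A.2.
\end{proof}

\begin{proposition}\label{green}
For almost every $x$ we have $V(x,y)=\int_{-y}^yG(x,t)\,dt$ for all $y\geq0$.
\end{proposition}

\begin{proof}
Write $V(x,dy)$ for the Stieltjes measure of $V(x,\cdot)$, and let
$\nu(dx,dy)=\frac12V(x,dy)\,dx$. By \eqref{V}, $\nu$ is a finite measure. Since
$V$ is odd in $y$, it suffices to show that $\nu$ has density $G$.

On $\Omega$ define $g=\Gamma-\frac12P_y$. By Lemma~\ref{reflection}, $g-\Gamma$
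is harmonic. For $x\neq0$ we have $g=\frac12V_y\geq0$, so $g\geq0$ throughout
$\Omega$. Hence $g\geq G$ by (F1), and
\begin{equation}\label{lower}
\nu(dx,dy)\geq G(x,y)\,dx\,dy .
\end{equation}

For the opposite inequality, fix $h>0$. Let $\sigma_h$ be the uniform
distribution on the segment $I=\{0\}\times[-h,h]$, which is a compact subset of
$\Omega_h$. Define
\begin{equation}\label{D}
D_h(x,y)=(\Gamma*\sigma_h)(x,y)-\frac{P(x,h+y)+P(x,h-y)}{4h}.
\end{equation}
For $x\neq0$ this is the difference quotient $(V(x,y+h)-V(x,y-h))/(4h)$, so
\begin{equation}\label{D1}
0\leq D_h(x,y)\leq\frac{u(x)}{2h}.
\end{equation}
For $|y|>h$ and all $x$, Lemma~\ref{price}(i) gives
\begin{equation}\label{D2}
D_h(x,y)=\frac{F(x,|y|-h)-F(x,|y|+h)}{4h}\leq\frac{c}{4h(|y|-h)^n}.
\end{equation}
By \eqref{D1} and \eqref{D2}, $D_h$ tends to zero at infinity. Since $P$ is
locally bounded, \eqref{D} then shows that $D_h$ is bounded outside each
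neighborhood of $I$.

Let $(x,y)\notin\Omega_h$, and suppose that $x\neq0$ is a continuity point of
$U$. We claim that $D_h$ vanishes and is continuous at $(x,y)$. If $|y|>h$, this
follows from \eqref{D2}, \eqref{contact} and Lemma~\ref{price}(iv), since
$|y|-h\geq a(x)$. Otherwise $|y|=h$ and $a(x)=0$. Then \eqref{contact} gives
$u(x)=V(x,t)\leq Q(x,t)$ for every $t>0$, so $u(x)=0$, and the claim follows from
\eqref{D1}. The points which we have excluded lie in a set $A\times\R$ with $A$
polar in $\R^n$. Such a set is polar in $\R^{n+1}$, because $X$ does not hit $A$.

Let $G_h$ be the Green operator of $\Omega_h$, and put $w=D_h-G_h\sigma_h$. If
$(x,y)\in\Omega_h$, then both points $(x,h\pm y)$ lie in $\HH\cup\Omega$. Also,
$\Gamma*\sigma_h-G_h\sigma_h$ is harmonic on $\Omega_h$. By \eqref{D} and
Lemma~\ref{reflection}, $w$ therefore extends across $I$ as a subharmonic
function on $\Omega_h$. It is bounded above near $I$, and elsewhere
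$w\leq D_h$. By the claim and (F3), $w\leq0$. The claim also shows that $D_h=0$
almost everywhere outside $\Omega_h$.

Now let $\phi\geq0$ be continuous with compact support in $\R^{n+1}$, and let
$\phi_h(x,y)$ be the average of $\phi(x,\cdot)$ over $[y-h,y+h]$. For $h\leq k$,
the symmetry of the Green function gives
\[
\int\phi_h\,d\nu=\iint\phi D_h\,dx\,dy
\leq\int G_h\phi\,d\sigma_h\leq\int G_k\phi\,d\sigma_h .
\]
The function $G_k\phi$ is continuous at the origin, so letting $h\downarrow0$
yields
\[
\int\phi\,d\nu\leq G_k\phi(0)
=\E\biggl[\int_0^{\tau_{\Omega_k}}\phi(Z_t)\,dt\biggr].
\]
Since $n+1\geq3$, the random variable $\int_0^\infty\phi(Z_t)\,dt$ is integrable.
By Lemma~\ref{exit} and dominated convergence, the right-hand side tends to
$\iint\phi G\,dx\,dy$ as $k\downarrow0$. Together with \eqref{lower}, this proves
the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
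Clearly (c) implies (a), and (a) implies (b) by Proposition~\ref{necessary}.
Assume (b). Letting $y\to\infty$ in Proposition~\ref{green}, we find that
$\int G(x,y)\,dy=u(x)$ for almost every $x$. Hence
$\E[\tau_\Omega]=\int u<\infty$, and $\Omega$ embeds $\mu$ by
Proposition~\ref{occupation}.

To see that $\Omega$ is connected, it is enough to show that the open set
$\{a>0\}$ is connected. On a component which does not contain the origin we would
have $u=0$ almost everywhere, and hence everywhere. But then $F\leq N=U$ there,
which gives $a=0$, a contradiction.
\end{proof}

We next show that the profile $a$ can be read off from the dual of the option
price, and deduce an extremal property. Define
\[
C(x,K)=\sup_{y\geq0}\{Q(x,y)-P(x,y)-2Ky\},\qquad x\neq0,\ K\geq0 .
\]

\begin{theorem}\label{extremal}
Assume Hypothesis~\ref{hyp}. For almost every $x$ we have
$C(x,\cdot)=C_G(x,\cdot)$ and
\[
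a(x)=-\frac12\,\frac{\partial C}{\partial K}(x,0+).
\]
If $\Omega'\subset\R^{n+1}$ is any domain which embeds $\mu$, then
$|\{y:(x,y)\in\Omega'\}|\geq2a(x)$ for almost every $x$.
\end{theorem}

\begin{proof}
Let $G'$ be the Green function of $\Omega'$. By Lemma~\ref{duality} and
continuity in $y$, for almost every $x$ we have $(G')^*(x,\cdot)\leq V(x,\cdot)$.
By \eqref{legendre}, $C_{G'}(x,\cdot)\leq C(x,\cdot)$. When $\Omega'=\Omega$ there
is equality, because $V\leq G^*$ by Proposition~\ref{green}.

The function $C_{G'}(x,\cdot)$ has the value $u(x)$ at zero, and its right
derivative there is
\[
-|\{y:G'(x,y)>0\}|=-|\{y:(x,y)\in\Omega'\}| .
\]
Taking $\Omega'=\Omega$ gives the formula for $a$. For general $\Omega'$, the
functions $C_{G'}(x,\cdot)\leq C(x,\cdot)$ agree at zero, and comparing their
right derivatives gives the last assertion.
\end{proof}

\section{The inverse problem: The irregular case}\label{irregular}

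If the potential of an embeddable law does not satisfy Hypothesis~\ref{hyp}, then
no domain will do. We show that the only obstruction, apart from an atom at the
origin, is the requirement that the set be open in the Euclidean topology.

For a Borel set $A\subset\R^{n+1}$ let $H_A=\inf\{t>0:Z_t\in A\}$. A point $z$ is
\emph{regular} for $A$ if $\Prob^z(H_A=0)=1$. The set $A$ is \emph{finely closed}
if it contains all its regular points, and its complement is then \emph{finely
open}. We need two further classical facts; see \cite[Section~4.5]{AG} for the
first and Doob~\cite[Chapters 1.XI and 2.IX]{Doob} for the second.
\begin{enumerate}
\item[(F4)] If the potential of $\mu$ is finite $\mu$-almost everywhere, then
there are compact sets $L_k$ such that $\mu(L_k^c)\to0$ and each restriction
$\mu|_{L_k}$ has a finite continuous potential. (This is Lusin's theorem combined
with the continuity principle.)
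\item[(F5)] The union of a Borel set $A$ and its regular points, called the fine
closure of $A$, is a finely closed Borel set with almost surely the same hitting
time as $A$. If $A$ is finely closed, then $\{t>0:Z_t\in A\}$ is almost surely
closed in $(0,\infty)$. (Up to a polar set, $A$ is the set on which two bounded
superharmonic functions agree, and such functions are continuous along Brownian
paths.)
\end{enumerate}

By a \emph{generalized symmetric domain} we mean a finely open Borel set
$\Omega\subset\R^{n+1}$ which contains the origin, and which contains $(x,y')$
whenever it contains $(x,y)$ and $|y'|\leq|y|$. The domain \eqref{candidate} is
an example.

\begin{theorem}\label{general}
A law $\mu$ on $\R^n$, $n\geq2$, is embedded by a generalized symmetric domain if
and only if it is embeddable and $\mu(\{0\})=0$. Any two generalized symmetric
domains which embed $\mu$ have almost surely the same exit time.
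\end{theorem}

\begin{remark}
Suppose that $\mu$ is embedded by a stopping time of the filtration of $X$. By
Blumenthal's zero--one law and the polarity of points, either $\mu=\delta_0$ or
$\mu(\{0\})=0$. Thus Theorem~\ref{general} covers every such law except the
trivial one.
\end{remark}

We write $\|\cdot\|$ for the total variation norm.

\begin{lemma}\label{loynes}
Let $\Omega^1$ and $\Omega^2$ be generalized symmetric domains which embed
$\mu_1$ and $\mu_2$, with exit times $\tau_1$ and $\tau_2$. Then the law
$\lambda$ of $X_{\tau_1\wedge\tau_2}$ satisfies
$\|\lambda-\mu_1\|\leq2\|\mu_1-\mu_2\|$.
\end{lemma}

\begin{proof}
The vertical sections of $\Omega^1$ and $\Omega^2$ over a point $x$ are symmetric
intervals, so one contains the other. Let $A$ be the Borel set of points $x$ for
which the first is contained in the second. Put $\sigma=\tau_1\wedge\tau_2$,
which is positive. By (F5), $Z_\sigma\notin\Omega^1\cap\Omega^2$. If
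$X_\sigma\in A$, then $Z_\sigma\notin\Omega^1$, and so $\sigma=\tau_1$. Similarly,
$\sigma=\tau_2$ if $X_\sigma\notin A$. Therefore
\[
\lambda\leq\mu_1|_A+\mu_2|_{A^c}\leq\mu_1+|\mu_1-\mu_2| .
\]
The result follows since $\lambda$ and $\mu_1$ have the same total mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The exit time of a generalized symmetric domain is positive, and $X$ does not
return to the origin, so the condition $\mu(\{0\})=0$ is necessary. If
$\mu_1=\mu_2$ in Lemma~\ref{loynes}, then $\tau_1$, $\tau_2$ and
$\tau_1\wedge\tau_2$ all have the same expectation by \eqref{wald}. This proves
uniqueness.

For existence, let $\sigma$ be an integrable stopping time such that $X_\sigma$
has law $\mu$, where $\mu(\{0\})=0$. Since $U\leq N$, we can choose sets $L_k$ as
in (F4). The stopping time $\sigma+1_{\{X_\sigma\notin L_k\}}$ embeds
\[
\mu_k=\mu|_{L_k}+p_1*(\mu|_{L_k^c}).
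\]
The potential of $\mu_k$ is finite and continuous, because $p_1*N$ is Lipschitz.
By Theorem~\ref{main}, $\mu_k$ is embedded by a domain $\Omega^k$ of the form
\eqref{candidate}. Denote its exit time by $\tau_k$. We have $\|\mu_k-\mu\|\to0$
and, by \eqref{wald}, $\E[\tau_k]=\E[\sigma]+\mu(L_k^c)\to\E[\sigma]$.

By Lemma~\ref{loynes}, the law of $X_{\tau_j\wedge\tau_k}$ converges to $\mu$ as
$j,k\to\infty$. Second moments are lower semicontinuous, so \eqref{wald} gives
$\liminf\E[\tau_j\wedge\tau_k]\geq\E[\sigma]$. Consequently,
\[
\E|\tau_j-\tau_k|=\E[\tau_j]+\E[\tau_k]-2\,\E[\tau_j\wedge\tau_k]\to0 .
\]
After passing to a subsequence, $\tau_k$ converges almost surely to an integrable
limit $\tau$. Then $X_\tau$ has law $\mu$, and in particular $\tau>0$ almost
surely.

It remains to identify $\tau$ as an exit time. Let $A_k$ be the union over
$j\geq k$ of the complements of the $\Omega^j$, let $B_k$ be the fine closure of
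$A_k$, and put $B=\bigcap_kB_k$. This is a finely closed Borel set. By (F5),
\[
H_B\geq H_{B_k}=\inf_{j\geq k}\tau_j\to\tau .
\]
On the other hand, $Z_{\tau_j}\in B_k$ for $j\geq k$, and $\tau_j\to\tau>0$. By
(F5) again, $Z_\tau\in B_k$ for every $k$. Hence $H_B=\tau$.

Finally, we check that the complement of $B$ is a generalized symmetric domain.
For large $k$ we have $\Prob(H_{A_k}>0)>0$. Since $0\notin A_k$, it follows that
$0\notin B_k$. Each $A_k$ is symmetric in $y$, and hence so is $B_k$. Suppose
that $(x,y)$ is regular for $A_k$, where $y\geq0$. Then it is regular for
$A_k^+=A_k\cap\{y\geq0\}$; when $y=0$ this follows by symmetry. For $b>0$ the
translate $A_k^++(0,b)$ is contained in $A_k$, so $(x,y+b)$ is regular for $A_k$.
Thus $B_k$, like $A_k$, is preserved when $|y|$ is increased, and the same is
true of $B$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Laws with a density}

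Suppose that $\mu$ is embeddable and has a density in $L^p_{\rm loc}$ for some
$p>n/2$. The kernel $N$ is locally in the dual space, so $U$ is finite and
continuous, and Theorem~\ref{main} applies.

\begin{eg}
For every $n\geq2$ there is a domain in $\R^{n+1}$ such that, at the exit time,
the first $n$ coordinates of Brownian motion are independent standard normal
variables.
\end{eg}

\begin{eg}
Let $\mu$ have density proportional to $(1-|x|^2)^{-1/2}$ on the unit ball of
$\R^n$. This is the marginal of the uniform law on the unit sphere of
$\R^{n+1}$, so $\mu$ is embedded by the unit ball of $\R^{n+1}$. By the
uniqueness in Theorem~\ref{general}, $G=(\Gamma-\gamma)^+$, where $\gamma$ is the
value of $\Gamma$ on the unit sphere. The option price in the continuation region
is $P(x,y)=2\gamma y$. By Theorem~\ref{extremal}, any domain in $\R^{n+1}$ which
embeds $\mu$ has a section of length at least $2(1-|x|^2)^{1/2}$ over almost
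every $x$ with $|x|<1$.
\end{eg}

\subsection{Too much mass near the origin}

A rotationally invariant law with finite variance is embeddable: we choose a
radius independently of $X$ and stop on the corresponding sphere. Its potential
is $U(x)=\int\min\{N(x),N(w)\}\,\mu(dw)$, which is continuous off the origin.
Such a law is therefore embedded by a domain if and only if
\[
\int_{|w|<1}N(w)\,\mu(dw)<\infty .
\]

\begin{eg}
Let $\mu$ be the law of $X$ at an independent exponential time of mean one. Then
$U(0)=\int_0^\infty e^{-t}(p_t*N)(0)\,dt$. Here $(p_t*N)(0)$ is a multiple of
$t^{1-n/2}$ if $n\geq3$, and it is logarithmic in $t$ if $n=2$. Hence $\mu$ is
embedded by a domain for $n=2$ and $n=3$, but not for $n\geq4$.
\end{eg}

For $n\geq3$, a radial density which equals $|x|^{-2}/\log(1/|x|)$ near the
origin belongs to $L^{n/2}$ there and has $U(0)=\infty$. The condition $p>n/2$
above is therefore sharp.

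\subsection{A discontinuous potential}

The last example answers the question of Gross in the negative. It uses no
randomization, and the law vanishes near the origin.

\begin{eg}\label{counter}
Let $n\geq2$, and let $x_1,x_2,\ldots$ be dense in the shell
$S=\{x\in\R^n:1<|x|<2\}$. Since points are polar, we can choose closed balls
$B_j\subset S$, centered at $x_j$, such that $X$ hits $B_j$ before $|X|$ reaches
$3$ with probability at most $2^{-j-1}$. Let $\tau$ be the first time that $X$
hits one of these balls or the sphere of radius $3$, and let $\mu$ be the law of
$X_\tau$. Then $\tau$ is integrable and $\mu$ is supported in
$\{1\leq|x|\leq3\}$.

The process spends no time in the balls before $\tau$. Hence $u$ vanishes in
their interiors, which are dense in $S$. With probability at least $1/2$ the
process crosses $S$ before $\tau$, so $u>0$ on a subset of $S$ of positive
Lebesgue measure. At each point of this subset $U$ is discontinuous. By
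Proposition~\ref{necessary}, no domain in any $\R^{n+m}$ embeds $\mu$.
\end{eg}

\begin{remark}
For $n\geq3$ the conclusion remains true if the exit time is only required to be
finite. Indeed, by transience and the strong Markov property, any finite stopping
time which produces $\mu$ has occupation density $N-U$, and is therefore
integrable.
\end{remark}

\section*{Appendix: Proofs}

\subsection*{A.1\quad Duality}

\begin{proof}[Proof of Lemma~\ref{duality}]
The function $G$ is integrable, $0\leq G\leq\Gamma$, and Dynkin's formula gives
$\frac12\Delta G\geq-\delta_0$. Let $q_\ep$ be the transition density of $Z$, and
put
\[
f=q_\ep*G,\qquad Q_\ep(x,y)=\int_{-y}^y(q_\ep*\Gamma)(x,t)\,dt .
\]
Then $f$ is positive and real analytic, it has a bounded gradient, and it tends
to zero at infinity. In particular $f^*$ is continuous. Moreover,
\[
\tfrac12\Delta f\geq-q_\ep,\qquad
\tfrac12\Delta Q_\ep(x,y)=-\int_{-y}^yq_\ep(x,t)\,dt .
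\]
We first show that $v=f^*-Q_\ep$ is subharmonic on $\HH$.

Fix $z_0=(x_0,y_0)\in\HH$. Each level set of $f(x_0,\cdot)$ is finite. Hence
there is a $K>0$ for which $E=\{t:f(x_0,t)>K\}$ has measure $2y_0$. This set is a
finite union of bounded intervals, and it attains the supremum which defines
$f^*(z_0)$. For all small $s\geq0$ we have $|(E+s)\cap(E-s)|\leq2y_0-2s$. We can
therefore choose a set $E_-$ of measure $2y_0-2s$ which lies between the
intersection and the union of $E+s$ and $E-s$. The equation
\[
1_{E_+}+1_{E_-}=1_{E+s}+1_{E-s}
\]
then defines a set $E_+$ of measure $2y_0+2s$. It follows that the smooth
function $\chi(x,s)=\int_Ef(x,t+s)\,dt$ satisfies
\[
\chi(x,s)+\chi(x,-s)\leq f^*(x,y_0+s)+f^*(x,y_0-s)
\]
for all $x$ and all small $|s|$, with equality at $(x_0,0)$. Since
$q_\ep(x_0,\cdot)$ is symmetric and decreasing in $|t|$, we also have
\[
\tfrac12\Delta\chi(x_0,0)\geq-\int_Eq_\ep(x_0,t)\,dt
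\geq\tfrac12\Delta Q_\ep(z_0).
\]
Let $M_r$ be the mean of $v$ over the sphere of radius $r$ centered at $z_0$.
Taylor's formula for $\chi$ and $Q_\ep$ gives
\[
\liminf_{r\downarrow0}\frac{M_r-v(z_0)}{r^2}
\geq\frac{\Delta\chi(x_0,0)-\Delta Q_\ep(z_0)}{2(n+1)}\geq0 .
\]
Thus, for each $\delta>0$, the continuous function $v(z)+\delta|z|^2$ has the
local submean property at every point of $\HH$. Hence $v$ is subharmonic.

Now let $\ep\downarrow0$. We have $|f^*-G^*|(x,y)\leq\int|f-G|(x,t)\,dt$, so
$f^*\to G^*$ in $L^1_{\rm loc}(\HH)$. Also $Q_\ep\uparrow Q$, and $Q$ is locally
integrable. It follows that $Q-G^*$ agrees almost everywhere with a superharmonic
function $P'$. Since $G\leq\Gamma$ we have $G^*\leq Q$, and
Proposition~\ref{occupation} gives $G^*\leq u$ almost everywhere. Hence $P'\geq0$
and $P'\geq\psi$ almost everywhere. A superharmonic function is the limit of its
averages over small balls, so both inequalities hold everywhere. Therefore
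$P'\geq P$.
\end{proof}

\subsection*{A.2\quad Continuity of the exit time}

\begin{proof}[Proof of Lemma~\ref{exit}]
Fix $t>0$ and let $M^\pm=\sup_{s\leq t}\{\pm Y_s-a(X_s)\}$. These suprema are
attained, because $a$ is lower semicontinuous. Write $Y_s=\beta_s+s\xi/t$ for
$s\leq t$, where $\xi=Y_t$ is independent of $X$ and of the bridge $\beta$.

Fix $X$ and $\beta$, and regard $M^+$ as a function of $\xi$. If $M^+=0$ for some
value of $\xi$, then the supremum is attained at a time $s>0$, since $a(0)>0$.
Hence $M^+>0$ for all larger values of $\xi$. So $M^+=0$ for at most one value of
$\xi$, and $\Prob(M^+=0)=0$. By symmetry, $\Prob(M^-=0)=0$.

On the event $\{\tau_\Omega\leq t\}$ we have $\max\{M^+,M^-\}\geq0$, and we have
just seen that the inequality is almost surely strict. On this event, therefore,
$\tau_{\Omega_h}\leq t$ for all small $h$. Applying this to every rational $t$
gives $\lim_{h\downarrow0}\tau_{\Omega_h}\leq\tau_\Omega$ almost surely. The
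opposite inequality holds because $\Omega\subset\Omega_h$.
\end{proof}

\end{document}
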